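\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\title{Gaps at infinity and analyticity of the growth indicator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\at}{a_\theta}
\newcommand{\cone}{\mathscr L}
\newcommand{\ress}{r_{\mathrm{ess}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\re}{Re}

\newtheorem*{teos}{Theorem}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teoD}{Theorem D}
\newtheorem*{teoE}{Theorem E}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
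\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We show that the growth indicator of a Zariski dense relatively Anosov group is real analytic on the interior of the limit cone, with non degenerate Hessian, and that it varies analytically along type preserving deformations. This follows from a local theorem, valid for any Zariski dense discrete group with a growth gap at infinity, whose proof needs no Markov coding. Some such hypothesis is necessary: up to a scalar, every symmetric function allowed by Quint's theorem and supported in the open Weyl chamber is the growth indicator of a transverse group.
\end{abstract}

\tableofcontents

\section{Introduction}

In negative curvature the exponential growth of a discrete group is described by one number, its critical exponent. In higher rank an orbit grows at different rates in different directions. The number is replaced by a function, and one can ask how regular this function is.

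Let $G$ be a connected semi-simple real algebraic group without compact factors. We write $\fa^+\subset\fa$ for a closed Weyl chamber, $\Pi$ for the simple roots, $\ii$ for the opposition involution and $a:G\to\fa^+$ for the Cartan projection. The norm $\|\ \|$ on $\fa$ is Euclidean and invariant under the Weyl group. Given a non empty $\theta\subset\Pi$, let $\at(g)$ be the orthogonal projection of $a(g)$ to $\fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha$.

A subgroup $\G$ of $G$ is \emph{$\theta$-discrete} if $\at$ is proper on $\G$. For $\theta=\Pi$ this means that $\G$ is discrete. The \emph{limit cone} $\cone_\G$ is the asymptotic cone of $\at(\G)$, and the \emph{growth indicator} is
$$\psi_\G(v)=\|v\|\inf_{\mathscr C\ni v}\ \limsup_{s\to\infty}\frac{\log\#\{\g\in\G:\at(\g)\in\mathscr C,\ \|\at(\g)\|\leq s\}}s,$$
where $\mathscr C$ runs over open cones of $\fa_\theta$. On the dual side one has the Poincar\'e series and the convex set
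$$Z_\G(\vp)=\sum_{\g\in\G}e^{-\vp(\at(\g))},\qquad D_\G=\overline{\{\vp\in\fa_\theta^*:Z_\G(\vp)<\infty\}}.$$
The boundary $\partial D_\G$ is known as the \emph{Manhattan hypersurface}. We denote by $h_\vp(\G)$ the critical exponent of $s\mapsto Z_\G(s\vp)$, and use the same notation for subsets of $\G$.

\begin{teo}[Benoist \cite{benoist}, Quint \cite{quint}; Kim-Oh-Wang \cite{kow} for $\theta\neq\Pi$]\label{teo:quint}
Let $\G$ be Zariski dense and $\theta$-discrete. Then $\cone_\G$ is convex with non empty interior. The function $\psi_\G$ is concave and upper semi-continuous. It equals $-\infty$ outside $\cone_\G$, is finite and non negative on $\cone_\G$, and is positive on $\inter\cone_\G$. Moreover $D_\G=\{\vp:\vp\geq\psi_\G\}$ and $\psi_\G=\inf_{\vp\in D_\G}\vp$.
\end{teo}

A form $\vp\in D_\G$ is \emph{tangent} at $v\neq0$ if $\vp(v)=\psi_\G(v)$. We say that $\psi_\G$ is \emph{analytic and non degenerate} at $v\in\inter\cone_\G$ if it is real analytic near $v$ and its Hessian at $v$ is negative definite on a complement of $\R v$.

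\begin{defi}
Assume $\theta=\ii\theta$. A discrete group $\G$ is \emph{$\theta$-transverse} if $\alpha\circ a$ is proper on $\G$ for each $\alpha\in\theta$, and its limit set $\Lambda\subset G/P_\theta$ is infinite and consists of pairwise transverse flags. It then acts on $\Lambda$ as a minimal convergence group. It is \emph{$\theta$-Anosov} if this action is uniform. It is \emph{relatively $\theta$-Anosov} if the action is geometrically finite, with $\G$ and its peripheral (that is, maximal parabolic) subgroups finitely generated.
\end{defi}

Our starting point is the following result, which had been obtained by Quint \cite{quints} for Schottky groups.

\begin{teos}[Sambarino \cite{samb}]
Let $\G$ be a Zariski dense $\Pi$-Anosov group isomorphic to the fundamental group of a closed negatively curved manifold. Then $\psi_\G$ is analytic and strictly concave on $\inter\cone_\G$, and has vertical tangent along $\partial\cone_\G$.
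\end{teos}

It has since been extended to all $\theta$-Anosov groups (Potrie-Sambarino \cite{ps}, Sambarino \cite{report}), by means of a Markov coding of the geodesic flow. For relatively Anosov groups, the work of Canary-Zhang-Zimmer \cite{czz} gives differentiability and the vertical tangent. Recently Kim-Oh-Zimmer \cite{koz} and Reyes-Wang \cite{rw} proved that $\partial D_\G$ is of class $C^1$, and hence that $\psi_\G$ is strictly concave. To our knowledge, higher regularity in the presence of cusps has been reached only for classes of groups that come with a countable Markov coding, such as cusped Hitchin groups; see Bray-Canary-Kao-Martone \cite{bckm} and Kim-Oh-Pan \cite{kop}. We obtain the whole statement for every relatively Anosov group.

\begin{teoA}[Corollary \ref{cor:A}]
Let $\G$ be relatively $\theta$-Anosov. Then $\partial D_\G$ is a real analytic hypersurface. If $\G$ is Zariski dense, then $\psi_\G$ is analytic and non degenerate at every point of $\inter\cone_\G$, and no linear form is tangent to it on $\partial\cone_\G$.
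\end{teoA}

Theorem A comes from a local statement that requires neither hyperbolicity nor transversality. Put $m(g)=\min_{\alpha\in\theta}\alpha(a(g))$.

\begin{defi}\label{defi:gap}
An element $\g\in\G$ is \emph{$(\Delta,R)$-split} if $\g=\eta\z$ with $\eta,\z\in\G$ and
$$m(\eta)\geq R,\qquad m(\z)\geq R,\qquad\|\at(\g)-\at(\eta)-\at(\z)\|\leq\Delta.$$
Let $E(\Delta,R)$ be the set of elements that are not $(\Delta,R)$-split. A form $\vp\in\partial D_\G$ has a \emph{gap at infinity} if there is $\Delta$ such that for every $R$ there is $s>0$ with
$$\sum_{\g\in E(\Delta,R)}e^{-\vp(\at(\g))+s\|\at(\g)\|}<\infty.$$
\end{defi}

\begin{teoB}[Theorem \ref{teo:local}]
Let $\G$ be $\theta$-discrete, and either Zariski dense or $\theta$-transverse. If $\vp\in\partial D_\G$ has a gap at infinity, then $\partial D_\G$ is a real analytic hypersurface near $\vp$. If $\G$ is Zariski dense, then $\vp$ is tangent along exactly one ray, this ray lies in $\inter\cone_\G$, and $\psi_\G$ is analytic and non degenerate on it.
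\end{teoB}

Definition \ref{defi:gap} is modelled on strong positive recurrence. This condition is formulated with the excursions of Pit-Schapira \cite{pit}, and was introduced for transverse groups by Wen. Under it, Kim-Oh-Zimmer \cite{koz} prove that $\partial D_\G$ is locally $C^1$. Proposition \ref{prop:spr} shows that a gap for such excursions gives a gap in our sense, so that here too $C^1$ becomes analytic.

Here is the idea of the proof. Using a partition of unity, we remove from each $\g\in\G$ a randomly chosen initial factor that does not split. The factors are allowed to overlap, because their weights add up to one. Iterating, we express $Z_\G(\vp)$ as a geometric series in a transfer operator, and the gap makes this operator quasi-compact and holomorphic in $\vp$. The renewal point of view on orbit counting goes back to Lalley \cite{lalley}, and the use of projective contraction on H\"older functions to Le Page \cite{lepage}.

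Theorem B also applies in directions where a group fails to be transverse. For Anosov groups which are not $\Pi$-Anosov, Kim-Zimmer \cite{kz} have obtained strict convexity results for the critical exponent on all of $\fa^*$. We prove the following about the full growth indicator, that is, for $\theta=\Pi$.

\begin{teoC}[Corollary \ref{cor:C}]
Let $\G$ be Zariski dense and $(\Pi-\{\beta\})$-Anosov, and let $v\in\inter\cone_\G\subset\fa$. Either $\psi_\G$ is analytic and non degenerate at $v$, or it is affine on a segment joining $v$ to a non zero point of $\cone_\G\cap\ker\beta$. If $G$ has rank two, $\psi_\G$ is $C^1$ on $\inter\cone_\G$.
\end{teoC}

We do not decide whether the second alternative occurs.

Next we let the group vary. A family $(\rho_z)$ of faithful representations of $\G$ with relatively $\theta$-Anosov images is \emph{type preserving} if the peripheral subgroups $H<\G$, and the $G$-conjugacy class of each $\rho_z|H$, do not depend on $z$.

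\begin{teoD}[Theorem \ref{teo:D}]
Let $(\rho_z)$ be a type preserving real analytic family of relatively $\theta$-Anosov representations. Then $h_\vp(\rho_z\G)$ is analytic in $(z,\vp)$ on the open set where $\vp$ is positive on $\cone_{\rho_z\G}-\{0\}$. If the $\rho_z$ are Zariski dense, the set $\{(z,v):v\in\inter\cone_{\rho_z\G}\}$ is open and $\psi_{\rho_z\G}(v)$ is analytic on it.
\end{teoD}

Analyticity of the entropy is due to Bridgeman-Canary-Labourie-Sambarino \cite{bcls} for Anosov representations, and to Bray-Canary-Kao \cite{bck} and Bray-Canary-Kao-Martone \cite{bckm2} for cusped representations of Fuchsian groups. Continuity of $\psi$ among Anosov representations is studied by Sambarino \cite{samb} and Dey-Oh \cite{do}.

Finally, one may hope that Theorem A holds for all transverse groups. It does not: for these groups, Theorem \ref{teo:quint} and the symmetry $\psi_\G\circ\ii=\psi_\G$ are the only restrictions on the shape of a growth indicator supported in the open chamber.

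\begin{teoE}[Theorem \ref{teo:E}]
Let $\cone\subset\inter\fa^+\cup\{0\}$ be a closed convex $\ii$-invariant cone with non empty interior. Let $\psi:\cone\to[0,\infty)$ be non zero, homogeneous, concave, upper semi-continuous and $\ii$-invariant, and extend it by $-\infty$. For every small enough $c>0$ there is a Zariski dense $\Pi$-transverse group $\G$ with $\psi_\G=c\psi$.
\end{teoE}

Thus differentiability, strict concavity and the vertical tangent can all fail. The groups we build are infinitely generated. The corresponding question for limit cones was answered by Benoist \cite{benoist}. For prescribed critical exponents in negative curvature see Coulon-Louvaris-Wise-Yehuda \cite{clwy}.

\section{Quadratic forms and cocycles}\label{sec:forms}

In this section and the next, $\G$ is $\theta$-discrete and either Zariski dense or $\theta$-transverse. We fix $\vp_0\in\partial D_\G$ with a gap at infinity, and $\Delta$ as in Definition \ref{defi:gap}. The letter $C$ denotes constants that may change from line to line.

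\subsubsection*{Tits's representations}

By Tits \cite{tits}, for each $\alpha\in\theta$ there is an irreducible representation $G\to\mathrm{SL}(V_\alpha)$ on a Euclidean space in which the two largest singular values of $g$ satisfy
$$s_1(g)=e^{\chi_\alpha(\at(g))},\qquad s_2(g)/s_1(g)=e^{-\alpha(a(g))},$$
and the highest weights $\chi_\alpha$ form a basis of $\fa_\theta^*$. We write $g$ also for its matrix in $V_\alpha$, and $|\ |$ for the Hilbert-Schmidt norm. The index $\alpha$ is omitted when a formula is to be read in each $V_\alpha$.

The function $N(g)=\sum_\alpha\chi_\alpha(\at(g))$ is non negative, subadditive and comparable to $\|\at(g)\|$. Since determinants equal one, $N(g^{-1})\leq CN(g)$ and $m(g)\leq CN(g)$.

When $\G$ is transverse we use the following standard facts. Each $x\in\Lambda$ determines, continuously and equivariantly, a line $\xi_\alpha(x)$ and a hyperplane $\xi^*_\alpha(x)$ of $V_\alpha$, and
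\begin{equation}\label{eq:transv}
\xi_\alpha(x)\not\subset\xi_\alpha^*(y)\quad\text{if }x\neq y.
\end{equation}
A sequence of distinct elements $\g_n$ has, after extraction, an attracting point $x^+$ and a repelling point $x^-$ in $\Lambda$. Any limit of $\g_n/|\g_n|$ then has image $\xi_\alpha(x^+)$ and kernel $\xi_\alpha^*(x^-)$.

Let $\mathscr Q$ be the compact set of tuples $Q=(Q_\alpha)_{\alpha\in\theta}$ of positive semi-definite symmetric matrices of trace one, with distance $\max_\alpha|Q_\alpha-Q'_\alpha|$ and base point $o=(\mathrm{id}/\dim V_\alpha)_\alpha$. For real or complex matrices we put
$$A\cdot Q=\frac{AQA^{\mathsf T}}{\tr(AQA^{\mathsf T})}$$
whenever the denominator is not zero. This defines an action of $G$ on $\mathscr Q$, in which $g$ has Lipschitz constant at most $Ce^{CN(g)}$. The function
$$\tau(g,Q)=\min_{\alpha\in\theta}\frac{\tr(gQ_\alpha g^{\mathsf T})}{|g|^2}$$
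is $1$-Lipschitz in $Q$, and $\tau(\eta,\z\cdot o)=\min_\alpha|\eta\z|^2/(|\eta|^2|\z|^2)$. A positive lower bound for $\tau(\eta,\z\cdot o)$ is therefore equivalent to an upper bound for $\|\at(\eta\z)-\at(\eta)-\at(\z)\|$.

The next lemma is a variant of a well known one, see Abels-Margulis-Soifer \cite{ams} and Quint \cite{quint}.

\begin{lema}\label{lema:ams}
There is $c_0>0$ such that for all $\eta\in\G$ and $Q\in\overline{\G\cdot o}$ some $f\in\G$ satisfies $\tau(\eta,f\cdot Q)\geq c_0$.
\end{lema}

\begin{proof}
Let $\mathscr N$ be the closure of the set of tuples $(\g/|\g|)_\alpha$, $\g\in\G$. Each $Q\in\overline{\G\cdot o}$ equals $BB^{\mathsf T}$ for some $B\in\mathscr N$. By compactness it suffices to find, for given $A,B\in\mathscr N$, an $f\in\G$ with $A_\alpha fB_\alpha\neq0$ for all $\alpha$. By irreducibility each of these conditions defines a non empty Zariski open subset of $G$, which settles the Zariski dense case. In the transverse case either one of $A,B$ is invertible, or by (\ref{eq:transv}) it suffices that $f$ does not send the attracting point of $B$ to the repelling point of $A$.
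\end{proof}

Fix $\eps>0$, smaller than $c_0$ and than $1$, such that $\|\at(\eta\z)-\at(\eta)-\at(\z)\|\leq\Delta$ implies $\tau(\eta,\z\cdot o)\geq\eps$. Put $\kappa=\eps/64$.

\begin{lema}\label{lema:contr}
There are $\delta,R>0$ with the following property. Let $m(g)\geq R$ and let $A$ be a complex matrix on $V_\alpha$ with $\big|A-g/|g|\big|\leq\delta$. On the convex set of complex matrices
$$\mathscr O_g=\{Q:|Q|\leq2,\ \re\tr(gQg^{\mathsf T})\geq\eps^2|g|^2/16\}$$
one has $\re\tr(AQA^{\mathsf T})\geq\eps^2/32$ and $|A\cdot Q-g\cdot o|\leq\kappa$, and the map $Q\mapsto A\cdot Q$ is $\kappa$-Lipschitz.
\end{lema}

\begin{proof}
If $\delta$ is small and $R$ is large, both $A$ and $g/|g|$ are close to a real matrix $B$ of rank one and norm one. This gives the bound on the trace. The map $Q\mapsto B\cdot Q$ is constant, equal to $BB^{\mathsf T}$. The other two assertions follow because $(A,Q)\mapsto A\cdot Q$ and its derivative are uniformly continuous on bounded sets where the denominator stays away from zero.
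\end{proof}

We fix $R$ as in the lemma, and large enough that $\tau(\eta,\z\cdot o)\geq\eps/4$ implies
\begin{equation}\label{eq:drop}
N(\eta\z)\geq N(\z)+1\ \text{ if }m(\eta)\geq R,\qquad N(\eta\z)\geq N(\eta)+1\ \text{ if }m(\z)\geq R.
\end{equation}
Write $E=E(\Delta,R)$ and $S=\{\eta\in E:m(\eta)\geq R\}$.

\subsubsection*{A partition of unity}

Let $b:\R\to[0,1]$ be a Lipschitz function equal to $0$ on $(-\infty,\eps/4]$ and to $1$ on $[\eps/2,\infty)$. List the elements of $\G$ with $m\geq R$ as $\eta_1,\eta_2,\dots$, with $N(\eta_k)$ non decreasing. Define functions on $\mathscr Q$ by
$$b_k(Q)=b\big(\tau(\eta_k,\eta_k^{-1}\cdot Q)\big),\qquad p_{\eta_k}=\max_{j\leq k}b_j-\max_{j<k}b_j,\qquad p_\infty=1-\sup_jb_j,$$
where an empty maximum is $0$, and put $p_\eta=0$ if $m(\eta)<R$. These functions are non negative and $p_\infty+\sum_{\eta\in\G}p_\eta=1$. Let $q_\eta(Q)=p_\eta(\eta\cdot Q)$.

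\begin{lema}\label{lema:part}
\begin{itemize}
\item[i)] If $q_\g(Q)>0$, then $\tau(\g,Q)>\eps/4$ and $\g\in S$.
\item[ii)] If $\g\notin E$, then $p_\infty(\g\cdot o)=0$.
\item[iii)] $\Lip(q_\eta)\leq Ce^{CN(\eta)}$.
\end{itemize}
\end{lema}

\begin{proof}
i) By definition $m(\g)\geq R$ and $\tau(\g,Q)>\eps/4$. Suppose that $\g=\eta\z$ is a splitting. In each $V_\alpha$,
$$\tfrac{\eps^2}4|\eta|^2|\z|^2\leq\tfrac\eps4|\g|^2\leq\tr(\g Q\g^{\mathsf T})\leq|\eta|^2\tr(\z Q\z^{\mathsf T}),$$
so $Q\in\mathscr O_\z$. By Lemma \ref{lema:contr}, $\z\cdot Q$ is within $\kappa$ of $\z\cdot o$, and hence $\tau(\eta,\z\cdot Q)\geq\eps/2$. Writing $\eta=\eta_j$, this says that $b_j(\g\cdot Q)=1$. By (\ref{eq:drop}), $\eta$ comes before $\g$ in the list. Thus $p_\g(\g\cdot Q)=0$, a contradiction.

ii) If $\g=\eta_j\z$ is a splitting, then $b_j(\g\cdot o)=1$.

iii) The function $q_\eta$ is a difference of two maxima of functions of the form $Q\mapsto b(\tau(\eta_j,\eta_j^{-1}\eta\cdot Q))$ with $N(\eta_j)\leq N(\eta)$. Each of these satisfies the bound, and taking a maximum preserves it.
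\end{proof}

\subsubsection*{Tame deformations}

We treat deformations from the start. For Theorems A, B and C the constant family suffices, and the space $X$ below is then just $\overline{\G\cdot o}$.

\begin{defi}
A family of morphisms $\rho_z:\G\to G$, defined for $z$ near $0\in\R^k$ and with $\rho_0$ the inclusion, is \emph{tame} if all the matrices of $\rho_z(\g)$ in the spaces $V_\alpha$ extend holomorphically to one polydisc $U\subset\C^k$ centered at $0$, and
$$|\rho_z(\g)|\leq C|\g|\qquad\text{for all }\g\in E,\ z\in U.$$
\end{defi}

Fix such a family. The extensions are again morphisms. By Schwarz's lemma, after shrinking $U$ the matrix $\rho_z(\g)/|\g|$ is as close as we like to $\g/|\g|$, uniformly in $\g\in E$ and $z\in U$. In particular Lemma \ref{lema:contr} applies to it when $\g\in S$. We may also assume that $\rho_z(g)$ is bounded on $U$ for each $g\in\G$.

\begin{lema}\label{lema:normal}
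If $U$ is small enough, then for all $\g\in\G$ and $z\in U$ the point $\rho_z(\g)\cdot o$ is defined and lies within $2\kappa$ of $\g\cdot o$.
\end{lema}

\begin{proof}
For $\g\in E$ this follows from the preceding remark. For $\g\notin E$ we use induction on $N(\g)$. By Lemma \ref{lema:part} we can write $\g=\eta\z$ with $\eta\in S$ and $\tau(\eta,\z\cdot o)>\eps/4$. By (\ref{eq:drop}) the statement holds for $\z$, so $\rho_z(\z)\cdot o\in\mathscr O_\eta$. Lemma \ref{lema:contr} shows that $\rho_z(\g)\cdot o$ is defined and within $\kappa$ of $\eta\cdot o$ for every $z\in U$, including $z=0$.
\end{proof}

Let $X$ be the closure of the set of maps $z\mapsto\rho_z(\g)\cdot o$, $\g\in\G$, for locally uniform convergence on $U$. We give it the distance
$$d(x,y)=\sup_{z\in\frac12U}\max_\alpha|x_\alpha(z)-y_\alpha(z)|.$$
By Montel's theorem $X$ is compact. Its diameter is at most $4$. For $g\in\G$ and $x\in X$ put
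$$T_\alpha(g,x)(z)=\tr\big(\rho_z(g)x_\alpha(z)\rho_z(g)^{\mathsf T}\big),\qquad(gx)(z)=\rho_z(g)\cdot x(z).$$
On the orbit of the constant map $o$ one has $T_\alpha(g,x)T_\alpha(g^{-1},gx)=1$. Hence for fixed $g$ the function $|T_\alpha(g,\cdot)|$ is bounded above and away from zero on $X\times U$. So $\G$ acts on $X$ by Lipschitz maps, and the orbit $\G o$ is dense. Define a cocycle $\sigma_z:\G\times X\to\fa_\theta\otimes\C$ by
$$\chi_\alpha(\sigma_z(g,x))=\tfrac12\log T_\alpha(g,x)(z),$$
with the branch that is real at $z=0$. For fixed $g$, it is bounded on $X\times\frac12U$ by Cauchy's estimates, and thus Lipschitz in $x$ uniformly in $z\in\frac12U$. For real $z$ it is real, and
\begin{equation}\label{eq:cartan}
\sigma_z(\g,o)=\at(\rho_z\g)+O(1)\qquad\text{uniformly in }\g\in\G.
\end{equation}

\begin{lema}\label{lema:branch}
For $\eta\in S$ let $X_\eta=\{x\in X:\tau(\eta,x(0))\geq\eps/8\}$.
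\begin{itemize}
\item[i)] On $X_\eta$ the map $\eta$ is $\kappa$-Lipschitz, and $\sigma_z(\eta,\cdot)-\at(\eta)$ is bounded and Lipschitz, uniformly in $\eta\in S$ and $z\in\frac12U$.
\item[ii)] If $Y\subset X$ is non empty, closed and $\G$-invariant, and $q_\eta(x(0))>0$, then $d(\eta x,Y)\leq\frac12d(x,Y)$.
\end{itemize}
\end{lema}

\begin{proof}
If $x\in X_\eta$ then $x(z)\in\mathscr O_\eta$ for all $z$, by Lemma \ref{lema:normal}. So i) follows from Lemma \ref{lema:contr}. For ii), recall that $\tau(\eta,x(0))>\eps/4$. If $d(x,Y)\leq\eps/8$, a point of $Y$ nearest to $x$ lies in $X_\eta$ and i) applies. Otherwise, Lemma \ref{lema:ams} provides some $y\in Y\cap X_\eta$, and $d(\eta x,\eta y)\leq4\kappa=\eps/16$.
\end{proof}

\section{Transfer operators and pressure}\label{sec:op}

Let $\mathscr H^\nu$ be the space of $\nu$-H\"older functions on $X$, with norm $\|f\|_\nu=\|f\|_\infty+[f]_\nu$. We write $r$ and $\ress$ for the spectral radius and the essential spectral radius on this space. We need three classical facts.
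\begin{itemize}
\item[-] (Hennion \cite{hennion}) If $\|L^nf\|_\nu\leq a_n\|f\|_\nu+C_n\|f\|_\infty$ for all $n$ and $f$, then $\ress(L)\leq\liminf a_n^{1/n}$.
\item[-] (Nussbaum \cite{nussbaum}) If $L$ preserves non negative functions and $\ress(L)<r(L)$, then $Lh=r(L)h$ for some non zero $h\geq0$.
\item[-] (See Kato \cite{kato}) The functions $r$ and $\ress$ are upper semi-continuous. Isolated eigenvalues of finite multiplicity persist under perturbation. In a holomorphic family, an isolated algebraically simple eigenvalue and its spectral projection are holomorphic.
\end{itemize}

\subsubsection*{The operators}

Write $w=(\vp,z)$, with $\vp$ and $z$ complex, and $w_0=(\vp_0,0)$. Define
$$L_wf(x)=\sum_{\eta\in S}W_\eta(x)f(\eta x),\qquad W_\eta(x)=q_\eta(x(0))\,e^{-\vp(\sigma_z(\eta,x))}.$$
If $g$ is $l$-Lipschitz on the set $\{W\neq0\}$, then for all $x,y\in X$
\begin{equation}\label{eq:holder}
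|W(x)f(gx)-W(y)f(gy)|\leq\big(|W(x)|\,l^\nu[f]_\nu+[W]_\nu\|f\|_\infty\big)d(x,y)^\nu.
\end{equation}
Indeed, if $W$ vanishes at $x$ or at $y$ the second term is already enough.

Since $0\leq q_\eta\leq1$, we have $[q_\eta]_\nu\leq\Lip(q_\eta)^\nu$. Lemmas \ref{lema:part} and \ref{lema:branch} then give, for $\vp$ in a bounded set,
$$\|W_\eta\|_\nu\leq Ce^{C\nu N(\eta)-\re\vp(\at(\eta))}.$$
This is where the gap is used. It allows us to fix $\nu>0$ and a bounded complex neighborhood $\mathscr W$ of $w_0$, both so small that
\begin{equation}\label{eq:sum}
\sum_{\eta\in S}\sup_{w\in\mathscr W}\|W_\eta\|_\nu<\infty,\qquad\sum_{\g\in E}\sup_{w\in\mathscr W}\big|e^{-\vp(\sigma_z(\g,o))}\big|<\infty.
\end{equation}
For the second sum, note that $\sigma_z(\g,o)=\at(\g)+O(1)$ on $E$ by tameness. Each $W_\eta$ is a bounded and pointwise holomorphic function of $w$, hence is holomorphic with values in $\mathscr H^\nu$. By (\ref{eq:holder}), $w\mapsto L_w$ is a holomorphic family of bounded operators on $\mathscr H^\nu$.

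\begin{lema}\label{lema:ess}
For real $w\in\mathscr W$ one has $\ress(L_w)\leq\kappa^\nu r(L_w)$.
\end{lema}

\begin{proof}
The operator $L_w^n$ is a sum of terms $W\cdot f\circ g$, with $W\geq0$ and $g$ a $\kappa^n$-Lipschitz map on $\{W>0\}$. The norms $\|W\|_\nu$ are summable by (\ref{eq:holder}) and (\ref{eq:sum}). Summing (\ref{eq:holder}) over these terms gives
$$[L_w^nf]_\nu\leq\kappa^{n\nu}\|L_w^n1\|_\infty[f]_\nu+C_n\|f\|_\infty,$$
and Hennion's theorem applies.
\end{proof}

The operator $L_w$ need not be irreducible, so we mix in a little of the whole group. Choose numbers $c_g>0$, $g\in\G$, of sum one, decreasing so fast that
$$\sum_{g\in\G}c_g\Big(N(g^{-1})+(1+\Lip g)\sup_{w\in\mathscr W}\|e^{-\vp(\sigma_z(g,\cdot))}\|_\nu\Big)<\infty.$$
For $0\leq t<1$ put
$$K_wf(x)=\sum_{g\in\G}c_ge^{-\vp(\sigma_z(g,x))}f(gx),\qquad L_{t,w}=(1-t)L_w+tK_w.$$
These operators are also holomorphic in $w$.

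\subsubsection*{The renewal equation}

For real $w$ consider the possibly infinite measure on $X$
$$\mu_w=\sum_{\g\in\G}e^{-\vp(\sigma_z(\g,o))}\delta_{\g o}.$$
By (\ref{eq:cartan}), its mass is comparable to $Z(w)=\sum_\g e^{-\vp(\at(\rho_z\g))}$. We regard $p_\eta$ and $p_\infty$ as functions on $X$ through $x\mapsto x(0)$. Lemma \ref{lema:part} ii) and (\ref{eq:sum}) give $\mu_w(p_\infty)<\infty$.

\begin{lema}\label{lema:renewal}
For all small $t\geq0$, all real $w\in\mathscr W$ and all $f\geq0$,
$$\mu_w(f)=(1-t)\sum_{n\geq0}\mu_w\big(p_\infty\,L_{t,w}^nf\big).$$
\end{lema}

\begin{proof}
We read every function on $\G$, through $\g\mapsto\g o$. Define a sub-Markov operator on functions on $\G$ by
$$Mu(\g)=\sum_{\eta\in\G}\big((1-t)p_\eta(\g o)+tc_\eta\big)u(\eta^{-1}\g).$$
The change of variable $\g=\eta\z$ and the cocycle relation give $\mu_w(f\,Mu)=\mu_w(u\,L_{t,w}f)$ for $f,u\geq0$. Also $1-M1=(1-t)p_\infty$. It therefore suffices to show that $\sum_nM^n(1-M1)=1$, that is, $M^n1\to0$ pointwise.

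Let $u=N+1$. By Lemma \ref{lema:part} i) and (\ref{eq:drop}), $p_\eta(\g o)>0$ implies $u(\eta^{-1}\g)\leq N(\g)$. Hence, for small $t$,
$$Mu\leq N+t\Big(1+\sum_gc_gN(g^{-1})\Big)\leq u-\tfrac12.$$
Iterating, we find $\sum_nM^n1\leq2u<\infty$.
\end{proof}

\begin{lema}\label{lema:one}
For all small $t\geq0$ one has $\ress(L_{t,w_0})<r(L_{t,w_0})=1$.
\end{lema}

\begin{proof}
Let $w$ be real and $r=r(L_{t,w})$. If $r<1$, Lemma \ref{lema:renewal} with $f=1$ gives $Z(w)<\infty$. If $r\geq1$ and $r>\ress(L_{t,w})$, apply that lemma to an eigenfunction $h\geq0$ for $r$. We have $\mu_w(h)>0$ because $\G o$ is dense. So $\mu_w(p_\infty h)>0$, the series diverges, and $Z(w)=\infty$.

Since $\vp_0\in\partial D_\G$, the point $w_0$ is a limit of real points where $Z$ is finite and of real points where $Z$ is infinite. The latter and upper semi-continuity give $r(L_{t,w_0})\geq1$. The former show that $L_{t,w_0}$ has no eigenvalue of modulus larger than $\max(1,\ress(L_{t,w_0}))$, since such an eigenvalue would persist. Thus
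$$1\leq r(L_{t,w_0})\leq\max(1,\ress(L_{t,w_0})).$$
For $t=0$, Lemma \ref{lema:ess} now gives $r=1$ and $\ress\leq\kappa^\nu$. For small $t$ we still have $\ress<1$, and hence $r=1$.
\end{proof}

\begin{lema}\label{lema:simple}
For all small $t>0$, the number $1$ is an algebraically simple eigenvalue of $L=L_{t,w_0}$, with a strictly positive eigenfunction.
\end{lema}

\begin{proof}
Let $Y\subset X$ be non empty, closed and $\G$-invariant, and let $u=d(\cdot,Y)^\nu$. Lemma \ref{lema:branch} ii) gives $L_{w_0}^nu\leq2^{-n\nu}\|L_{w_0}^n1\|_\infty u$ for all $n$. As $r(L_{w_0})=1$, we can fix $n$ for which the right side is at most $u/4$. We also have $K_{w_0}u\leq Cu$. Expanding $L^n$, we get $L^nu\leq u/2$ for all $t$ below a threshold that does not depend on $Y$. A function $f\in\mathscr H^\nu$ vanishing on $Y$ satisfies $|f|\leq[f]_\nu u$. If moreover $Lf=f$, it follows that $f=0$.

Since all the $c_g$ are positive, the zero set of a non negative fixed function of $L$ is $\G$-invariant. Such a function is thus zero or strictly positive. Nussbaum's theorem gives a fixed function $h>0$. If $f$ is real and fixed, then $f-\min(f/h)h$ is fixed, non negative and has a zero, so $f\in\R h$. Finally, the iterates of any $f$ satisfy $|L^jf|\leq\|f/h\|_\infty h$, which excludes a Jordan block.
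\end{proof}

\subsubsection*{The pressure}

\begin{prop}\label{prop:pressure}
There is a real analytic function $P$, defined for real $w$ near $w_0$, with $P(w_0)=0$ and $d_\vp P(w_0)\neq0$, such that
$$Z(w)<\infty\iff P(w)<0.$$
If $\G$ is Zariski dense, the Hessian $d^2_\vp P(w_0)$ is positive definite.
\end{prop}

\begin{proof}
Fix a small $t>0$. For $w$ near $w_0$, perturbation theory gives $L_{t,w}h_w=e^{P(w)}h_w$ with $P$ and $h_w$ holomorphic in $w$, and $P(w_0)=0$. For real $w$ they are real and $h_w>0$. Lemma \ref{lema:renewal} reads
$$\mu_w(h_w)=(1-t)\sum_{n\geq0}e^{nP(w)}\mu_w(p_\infty h_w).$$
Here $0<\mu_w(p_\infty h_w)<\infty$, so the equivalence follows. The function $\vp\mapsto P(\vp,0)=\lim\frac1n\log L_{t,(\vp,0)}^n1(o)$ is convex, by H\"older's inequality. It takes negative values near $\vp_0$, so $d_\vp P(w_0)\neq0$.

Now fix $\xi\in\fa_\theta^*$. For $w=(\vp_0+s\xi,0)$ write $P(s)=P(w)$ and $h_w=h_{w_0}e^{u_s}$. The eigenvalue equation becomes
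$$\sum_{g\in\G}\pi_g(x)\exp\big(-s\,\xi(\sigma_0(g,x))+u_s(gx)-u_s(x)-P(s)\big)=1,$$
where $\pi_g(x)>0$ for all $g$ and $x$, and $\sum_g\pi_g(x)=1$. The series converges normally for small complex $s$. Differentiating twice at $s=0$ gives, for every $x$,
$$P''=\sum_{g\in\G}\pi_g(x)\Big(\big(u'(gx)-u'(x)-\xi(\sigma_0(g,x))-P'\big)^2+u''(gx)-u''(x)\Big).$$
Take $x$ in the compact set $Y$ where $u''$ is minimal. Then $P''\geq0$. If $P''=0$, then $Y$ is $\G$-invariant and all the squares vanish on $Y$, so $\xi\circ\sigma_0$ is bounded on $\G\times Y$. By Lemma \ref{lema:ams}, for each $g$ there is $x\in Y$ with $\sigma_0(g,x)=\at(g)+O(1)$. So $\xi\circ\at$ is bounded on $\G$, and $\xi$ vanishes on $\cone_\G$. When $\G$ is Zariski dense this cone has non empty interior, and $\xi=0$.
\end{proof}

\section{Groups with a gap at infinity}

\subsubsection*{Transverse groups}

We use two geometric models $\mathsf Y$ on which $\G$ acts properly by isometries. In both, the limit set of $\G$ in $\partial\mathsf Y$ is equivariantly homeomorphic to $\Lambda$.
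\begin{itemize}
\item[-] If $\G$ is relatively $\theta$-Anosov, $\mathsf Y$ can be taken to be a proper geodesic Gromov hyperbolic space with an invariant, locally finite family of disjoint open horoballs. Their stabilizers are the peripheral subgroups, and $\G$ acts cocompactly on their complement (Bowditch \cite{bowditch}, Groves-Manning \cite{gm}). If $\G$ is $\theta$-Anosov, $\mathsf Y$ is a Cayley graph.
\item[-] If $\G$ is $\theta$-transverse, $\mathsf Y$ can be taken to be a properly convex projective domain with its Hilbert metric, such that two distinct accumulation points of orbits are always joined by a line inside $\mathsf Y$ (Canary-Zhang-Zimmer \cite[Theorem 6.2]{czzt}). Geodesics are then understood to be projective segments.
\end{itemize}
Fix a base point $y_0\in\mathsf Y$.

\begin{lema}\label{lema:align}
For each $r$ there is $\Delta$ with the following properties. Let $I$ be a geodesic segment whose endpoints are within $r$ of $y_0$ and of $\g y_0$.
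\begin{itemize}
\item[i)] If $I$ passes within $r$ of $\eta y_0$, then $\|\at(\g)-\at(\eta)-\at(\eta^{-1}\g)\|\leq\Delta$.
\item[ii)] If $\g\in E(\Delta,R)$, then every point of $I$ within $r$ of $\G y_0$ is within $R'$ of an endpoint of $I$, where $R'$ depends only on $r$ and $R$.
\end{itemize}
\end{lema}

\begin{proof}
If i) fails, we find $\eta_n$ and $\z_n=\eta_n^{-1}\g_n$ with $|\eta_n\z_n|/(|\eta_n||\z_n|)\to0$ in some $V_\alpha$. Both sequences go to infinity. After extraction, (\ref{eq:transv}) shows that $(\eta_n^{-1})$ and $(\z_n)$ have the same attracting point. But $\eta_n^{-1}y_0$ and $\z_ny_0$ are within $r$ of the endpoints of a segment that passes within $r$ of $y_0$, so their limits in $\partial\mathsf Y$ are distinct. This proves i). Since $m$ is proper on $\G$, ii) follows.
\end{proof}

In the second model, let $\mathscr G$ be the flow space of unit speed lines with both endpoints in the limit set. For a compact $\mathscr K\subset\mathscr G$, let $\G_{\mathscr K}$ be the set of $\g$ such that some orbit segment from $\mathscr K$ to $\g\mathscr K$ meets $\G\mathscr K$ only inside $\mathscr K\cup\g\mathscr K$.

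\begin{prop}\label{prop:spr}
Let $\G$ be $\theta$-transverse and let $\vp\in\partial D_\G$ be positive on $\cone_\G-\{0\}$. If $h_\vp(\G_{\mathscr K})<1$ for some compact $\mathscr K$ with non empty interior, then $\vp$ has a gap at infinity.
\end{prop}

\begin{proof}
Choose disjoint non empty open sets $O^-,O^+\subset\Lambda$ such that every line from $O^-$ to $O^+$ meets $\mathscr K$. Let $(\g_n)$ have attracting and repelling points $x^\pm$. By minimality, $x^+\in fO^+$ and $x^-\in f'O^-$ for some $f,f'\in\G$. Take $y\in fO^-$ and $y'\in f'O^+$. For large $n$, the line from $y$ to $\g_ny'$ meets $f\mathscr K$ and then $\g_nf'\mathscr K$. Hence there is a finite set $F$ such that, for all but finitely many $\g$, an orbit segment goes from $F\mathscr K$ to $\g F\mathscr K$.

Take $r$ such that $\mathscr K\cup F\mathscr K$ lies over the ball $B(y_0,r)$, and $\Delta$ as in Lemma \ref{lema:align}. If $\g\in E(\Delta,R)$, the segment meets $\G\mathscr K$ only within $R'$ of its ends. Its middle excursion shows that $E(\Delta,R)\subset F'\cup F'\G_{\mathscr K}F'$ for a finite set $F'$. Since $\vp(\at(\g))\geq c\|\at(\g)\|-C$ for some $c>0$, the gap follows.
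\end{proof}

\subsubsection*{Relatively Anosov groups}

\begin{teo}[Canary-Zhang-Zimmer {\cite[\S1]{czz}}]\label{teo:czz}
Let $\G$ be relatively $\theta$-Anosov, and suppose that $\vp(\at(\g))\to+\infty$ as $\g\to\infty$ in $\G$. Then $\vp$ is positive on $\cone_\G-\{0\}$, and $h_\vp(H)<h_\vp(\G)<\infty$ for every peripheral subgroup $H$.
\end{teo}

For completeness we check that its hypothesis holds on all of $D_\G$.

\begin{lema}\label{lema:proper}
If $\G$ is $\theta$-transverse and $\vp\in D_\G$, then $\vp(\at(\g))\to+\infty$.
\end{lema}

\begin{proof}
Suppose that $\vp(\at(\g_n))\leq C$ for distinct $\g_n$, with attracting and repelling points $x^\pm$. Multiplying by a fixed element, we may assume $x^+\neq x^-$. Choose $f\in\G$ and a compact neighborhood $O$ of $x^+$ in $\Lambda$ such that $O$ and $fO$ are disjoint and avoid $x^-$. For one choice of $g_n\in\{\g_n,\g_nf\}$, the set $g_nO$ misses $x^+$. These compact sets converge to $x^+$, so after extraction they are pairwise disjoint and contained in $O$. Thus the $g_n$ generate a free semigroup.

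By (\ref{eq:transv}) there is $c>0$ with $\|g_nv\|\geq c|g_n|\|v\|$ for all $n$, all $x\in O$ and all $v\in\xi_\alpha(x)$. Hence a word $g$ of length $l$ in the $g_n$ satisfies $\vp(\at(g))\leq C'l$, with $C'$ independent of the letters used. Using finitely many letters, but more than $e^{C'+1}$, we get $Z_\G=\infty$ on a neighborhood of $\vp$. This contradicts $\vp\in D_\G$.
\end{proof}

\begin{prop}\label{prop:rel}
Let $\G$ be relatively $\theta$-Anosov. There is $\Delta$ such that each $E(\Delta,R)$ is covered by a finite set and finitely many cosets $fH$ of peripheral subgroups. Every $\vp\in\partial D_\G$ is positive on $\cone_\G-\{0\}$ and has a gap at infinity, with this $\Delta$.
\end{prop}

\begin{proof}
In the hyperbolic model, choose $r$ such that the complement of the horoballs is within $r$ of $\G y_0$. Take $\Delta$ as in Lemma \ref{lema:align}. Let $\g\in E(\Delta,R)$ with $d(y_0,\g y_0)>2R'+2$. A geodesic from $y_0$ to $\g y_0$, with its two ends of length $R'+1$ removed, lies in a single horoball $B$. Both $B$ and $\g^{-1}B$ belong to the finite set of horoballs within $R'+1$ of $y_0$. The elements sending one given horoball to another form a coset of a peripheral subgroup, which proves the first assertion.

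Let $\vp\in\partial D_\G$. By Lemma \ref{lema:proper} and Theorem \ref{teo:czz}, $\vp$ is positive on $\cone_\G-\{0\}$, so $\vp(\at(\g))\geq c\|\at(\g)\|-C$. As $\vp$ is a limit of forms with convergent series, this implies $h_\vp(\G)\leq1$. Therefore $h_\vp(H)<1$ for each peripheral $H$, and the gap follows.
\end{proof}

\subsubsection*{Groups that are Anosov for all roots but one}

\begin{prop}\label{prop:wall}
Let $\G$ be Zariski dense and $(\Pi-\{\beta\})$-Anosov, and take $\theta=\Pi$. If $\vp\in\partial D_\G$ is not tangent at any point of $\ker\beta$, then $\vp$ has a gap at infinity.
\end{prop}

\begin{proof}
By upper semi-continuity there is $c>0$ such that $\vp>\psi_\G$ at the non zero points of the closed cone $\mathscr C=\{v\in\fa^+:\beta(v)\leq c\|v\|\}$. Covering $\mathscr C$ by finitely many thin open cones, we see that the series of Definition \ref{defi:gap} converges over $\{\g:a(\g)\in\mathscr C\}$ for small $s$. It remains to find $\Delta$ such that, for every $R$, all but finitely many $\g$ with $a(\g)\notin\mathscr C$ are $(\Delta,R)$-split.

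We use the Morse property of Anosov groups (Kapovich-Leeb-Porti \cite{klp}). First, $\alpha\circ a$ grows linearly with word length for each simple root $\alpha\neq\beta$. Second, let $e=\g_0,\dots,\g_n=\g$ be a long word geodesic. Its image in the symmetric space is uniformly close to points $x_0,\dots,x_n$ of a diamond with tips $x_0$ and $x_n$. This diamond lies in a parallel set $\mathsf Y_\beta\times\ker\beta$, where $\mathsf Y_\beta$ is a rank one symmetric space. Write $x_k=(y_k,u_k)$, and let $e_\beta$ be the unit normal to $\ker\beta$ with $\beta(e_\beta)>0$. Since the diamond is the intersection of two opposite Weyl cones, the $\fa^+$-valued distance from $x_i$ to $x_j$ is
\begin{equation}\label{eq:diamond}
u_j-u_i+d(y_i,y_j)e_\beta\qquad\text{whenever }i=0\text{ or }j=n.
\end{equation}

Let $a(\g)\notin\mathscr C$ with $n$ large. Then $d(y_0,y_n)\geq c'n$ and $d(y_k,y_{k+1})\leq C$, for uniform constants $c',C>0$. The nearest point projection $\pi$ to $[y_0,y_n]$ is $1$-Lipschitz. By negative curvature there is $r$, depending only on $c'$ and $C$, such that $d(\pi y_k,\pi y_{k+1})\leq c'/4$ whenever $d(y_k,\pi y_k)\geq r$. The points $\pi y_k$ cross the middle third of $[y_0,y_n]$ in at most $n$ steps. So some $y_k$ is within $r$ of this middle third.

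By (\ref{eq:diamond}), the norm of $a(\g)-a(\g_k)-a(\g_k^{-1}\g)$ is at most a uniform constant $\Delta$, and $\beta\circ a$ is at least linear in $n$ on both factors. The word lengths $k$ and $n-k$ are then at least linear in $n$ too, and so are the other simple roots on both factors. Hence $\g$ is $(\Delta,R)$-split once $n$ is large in terms of $R$.
\end{proof}

\section{The growth indicator is analytic}

The following statement contains Theorem B, which is the case of the constant family.

\begin{teo}\label{teo:local}
Let $\G$ be $\theta$-discrete, and either Zariski dense or $\theta$-transverse. Let $\vp_0\in\partial D_\G$ have a gap at infinity. Then $\partial D_\G$ is an analytic hypersurface near $\vp_0$.

Assume that $\G$ is Zariski dense. Then $\vp_0$ is tangent along a single ray. For $v_0$ on this ray, $v_0\in\inter\cone_\G$ and $\psi_\G$ is analytic and non degenerate at $v_0$. For every tame family of Zariski dense representations, $\psi_{\rho_z\G}(v)$ is finite and analytic in $(z,v)$ near $(0,v_0)$.
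\end{teo}

\begin{proof}
By Proposition \ref{prop:pressure}, for small real $z$ the series $Z(\vp,z)$ converges for some $\vp$. So $\rho_z$ has finite kernel and $\theta$-discrete image. Near $\vp_0$, the set $D_z=D_{\rho_z\G}$ coincides with $\{P(\cdot,z)\leq0\}$, and $d_\vp P\neq0$. This proves the first assertion.

In the Zariski dense case, Theorem \ref{teo:quint} shows that $\vp\in\partial D_z$ is tangent at $v$ exactly when it minimizes $\xi\mapsto\xi(v)$ on $D_z$. Since $D_z$ is convex, for $\vp$ near $\vp_0$ this means that $v=-s\,d_\vp P(\vp,z)$ for some $s>0$. In particular the tangent ray of $\vp_0$ is unique. Consider the analytic map
$$\Phi(\vp,s,z)=\big(P(\vp,z),\,-s\,d_\vp P(\vp,z),\,z\big),$$
and let $s_0>0$ satisfy $\Phi(\vp_0,s_0,0)=(0,v_0,0)$. Write $J=d^2_\vp P(w_0)$. A vector in the kernel of $d\Phi$ at this point has the form $(\xi,\dot s,0)$, with
$$d_\vp P(\xi)=0,\qquad s_0J(\xi,\cdot)+\dot s\,d_\vp P=0.$$
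Evaluating the second equation on $\xi$ gives $J(\xi,\xi)=0$, so $\xi=0$ and then $\dot s=0$. Hence $\Phi$ has an analytic local inverse. It provides a form $\vp_{z,v}$, analytic in $(z,v)$ near $(0,v_0)$, which is tangent to $\psi_{\rho_z\G}$ at $v$. Therefore $\psi_{\rho_z\G}(v)=\vp_{z,v}(v)$ is finite and analytic, and $v_0\in\inter\cone_\G$.

Finally, $d\psi_\G(v)=\vp_{0,v}$. Let $\xi$ be the derivative of $v\mapsto\vp_{0,v}$ at $v_0$ in the direction $\dot v$. Then $d_\vp P(\xi)=0$ and $\dot v=-s_0J(\xi,\cdot)-\dot s\,d_\vp P$ for some $\dot s$. Thus
$$d^2\psi_\G(\dot v,\dot v)=\xi(\dot v)=-s_0J(\xi,\xi).$$
This is negative unless $\xi=0$, in which case $\dot v\in\R v_0$.
\end{proof}

\begin{cor}\label{cor:A}
Theorem A holds.
\end{cor}

\begin{proof}
By Proposition \ref{prop:rel}, Theorem \ref{teo:local} applies at every point of $\partial D_\G$. In the Zariski dense case, concavity gives a tangent form at each point of $\inter\cone_\G$. Every tangent form belongs to $\partial D_\G$, so its tangent ray is interior.
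\end{proof}

\begin{cor}\label{cor:C}
Theorem C holds.
\end{cor}

\begin{proof}
Let $\vp$ be tangent at $v\in\inter\cone_\G$. If it is also tangent at some $v'\in\ker\beta$, then $\psi_\G=\vp$ on $[v,v']$ by concavity. Otherwise Proposition \ref{prop:wall} and Theorem \ref{teo:local} apply.

Let $G$ have rank two, and suppose that two distinct forms are tangent at $v$. They agree only on $\R v$, so their mean is tangent only along the ray of $v$. This ray is not in $\ker\beta$. Hence $\psi_\G$ is analytic near $v$, a contradiction. So the concave function $\psi_\G$ is differentiable, and therefore $C^1$, on $\inter\cone_\G$.
\end{proof}

\section{Dependence on the representation}

\begin{lema}\label{lema:tame}
A type preserving real analytic family of relatively $\theta$-Anosov representations is tame near each parameter.
\end{lema}

\begin{proof}
Take the parameter to be $0$ and identify $\G$ with $\rho_0\G$. As $\G$ is finitely generated, all the matrices $\rho_z(\g)$ extend to a common polydisc. Let $H$ be a peripheral subgroup, with $l$ generators. The map $z\mapsto\rho_z|H$ takes values in one conjugation orbit in $G^l$. Orbits of algebraic actions are locally closed, so this orbit is an embedded analytic submanifold and the orbit map has local analytic sections. Thus $\rho_z(h)=c(z)hc(z)^{-1}$ for all $h\in H$, with $c$ analytic near $0$. For fixed $f\in\G$ this gives $|\rho_z(fh)|\leq C|fh|$ for all $h\in H$ and all small complex $z$. Proposition \ref{prop:rel} finishes the proof.
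\end{proof}

\begin{teo}\label{teo:D}
Theorem D holds. Moreover, in the Zariski dense case the growth rate
$$h(z)=\limsup_{s\to\infty}\frac{\log\#\{\g\in\G:\|\at(\rho_z\g)\|\leq s\}}s$$
is analytic in $z$.
\end{teo}

\begin{proof}
The assertions on $\psi$ follow from Proposition \ref{prop:rel}, Lemma \ref{lema:tame} and Theorem \ref{teo:local}.

For the entropy we work near $z=0$. Let $\vp_1$ be positive on $\cone_\G-\{0\}$. Then $s_0=h_{\vp_1}(\G)$ is positive and finite, and $\vp_0=s_0\vp_1\in\partial D_\G$. Let $P$ be the pressure at $\vp_0$. The form $2\vp_0$ is interior to the convex set $D_\G$, so the derivative of $P$ at $w_0$ in the direction $\vp_0$ is negative. The equation $P(s\vp,z)=0$ therefore has an analytic solution $s(z,\vp)$ near $(0,\vp_1)$, with $s(0,\vp_1)=s_0$. The series $Z(s\vp,z)$ converges for $s$ slightly above this value and diverges for $s$ slightly below. The values of $s$ for which it converges form an interval, so $s(z,\vp)=h_\vp(\rho_z\G)$. Also $s(z,\vp)\vp\in\partial D_{\rho_z\G}$, so $\vp$ is positive on $\cone_{\rho_z\G}-\{0\}$ by Proposition \ref{prop:rel}. This gives the openness.

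Finally, by Quint \cite{quint}, $h(z)$ is the maximum of $\psi_{\rho_z\G}$ on the unit sphere. Equivalently, $h(z)^2/2$ is the maximum of the concave function $\psi_{\rho_z\G}(v)-\|v\|^2/2$. Let $v_0\neq0$ be its maximum point for $z=0$. The form $\langle v_0,\cdot\rangle$ is tangent to $\psi_\G$ at $v_0$, so $v_0\in\inter\cone_\G$. It is a non degenerate critical point, hence moves analytically with $z$, and by concavity it remains the maximum.
\end{proof}

\section{Prescribed growth indicators}

In this section $\theta=\Pi$, and $\cone$ and $\psi$ are as in Theorem E. An upper semi-continuous concave homogeneous function is the infimum of the linear forms above it, and a Zariski dense subgroup of a $\Pi$-Anosov group is $\Pi$-transverse. So Theorem E follows from Theorem \ref{teo:quint} and the next statement.

\begin{teo}\label{teo:E}
For every small $c>0$ there is a Zariski dense subgroup $\G$ of a free $\Pi$-Anosov group such that $Z_\G(\vp)<\infty$ if and only if $\vp\geq c\psi$.
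\end{teo}

\begin{proof}
\emph{The ambient group.} Fix $v_0\in\inter\cone$. Its conjugates span the Lie algebra of $G$, because $v_0$ is regular and $G$ has no compact factor. Choose conjugates $g_1,\dots,g_d$ of $\exp v_0$ whose logarithms span this Lie algebra. Any non zero powers of them generate a Zariski dense subgroup. Add conjugates of the exponentials of finitely many vectors of $\inter\fa^+$, chosen to generate a cone with $\cone-\{0\}$ in its interior. Add two more conjugates $\mathsf s,\mathsf t$ of $\exp v_0$. A generic choice makes all the attracting and repelling flags pairwise transverse.

After replacing these elements by large powers, they form a free basis of a $\Pi$-Anosov group $F=F'*\langle\mathsf s,\mathsf t\rangle$ (Benoist \cite{benoist}, Kapovich-Leeb-Porti \cite{klpm}). The group $F'$ is Zariski dense and $\cone-\{0\}\subset\inter\cone_{F'}$. By Theorem \ref{teo:quint}, $2c\psi<\psi_{F'}$ on $\cone-\{0\}$ for small $c$. From now on we write $\psi$ for $c\psi$. Lemma \ref{lema:align} gives $C_0$ such that
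\begin{equation}\label{eq:add}
\|a(xy)-a(x)-a(y)\|\leq C_0\quad\text{whenever the product $xy$ in $F$ is reduced.}
\end{equation}

\emph{The generators.} The set $\Omega=\{v\in\inter\cone:\psi(v)>1\}$ is open, convex and $\ii$-invariant, and it meets every ray of $\inter\cone$. Let $\mathscr S_0=\{g_1^M,\dots,g_d^M\}$. For large $M$, the closed balls of radius $C_0$ around the $a(g_i^{\pm M})$ lie in $T_0\Omega$ for a number $T_0$ with $2de^{-T_0}\leq1/4$.

Choose balls $B_j=B(v_j,3r_j)\subset\Omega$, $j\geq1$, with $(v_j)$ dense in $\Omega$ and $r_j\to0$. Fix $j$. Since $\psi_{F'}(v_j)>2$, there are arbitrarily large $T$ for which at least $e^{2T}$ elements $x\in F'-\{e\}$ satisfy $\|a(x)-Tv_j\|\leq r_jT$. Keep $\lfloor e^{2T}\rfloor$ of them, and let $\mathscr B$ be the set of the corresponding \emph{blocks} $\mathsf tx\mathsf t$. No block is a prefix or a suffix of another. Products of blocks are reduced, so for large $T$, by (\ref{eq:add}), the Cartan projection of a product of $b$ blocks is within $2r_jbT$ of $bTv_j$.

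Fix one block $y$, a large integer $n$, and $l=\lfloor\sqrt n\rfloor$. Let $\mathscr S_j$ be the set of words
$$w_u=\mathsf s^j\,u_1\cdots u_n\,y^l\,u_n\cdots u_1\,\mathsf s^{-j},\qquad u\in\mathscr B^n.$$
We choose first $T=T_j$ and then $n=n_j$ so large that
\begin{equation}\label{eq:choice}
2ne^{-lT}\leq2^{-j-2},\qquad n\log\#\mathscr B\geq(1-1/j)(2n+l)T,
\end{equation}
and that (\ref{eq:piece}) below holds. Let $\G$ be the group generated by $\mathscr S=\bigcup_{j\geq0}\mathscr S_j$. It is Zariski dense because it contains $\mathscr S_0$.

\emph{Cancellation.} Consider $w_u^{-1}w_{u'}$ or $w_uw_{u'}^{-1}$, with $u\neq u'$ in the same family. On each side exactly $k$ whole blocks cancel, where $k<n$ is the length of the common prefix of $u$ and $u'$, and the cancellation stops inside the next block. In any other reduced product of two elements of $\mathscr S^{\pm1}$, at most letters $\mathsf s^{\pm1}$ cancel. Hence $\mathscr S$ is a free basis of $\G$.

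Let $\g=f_1\cdots f_q$ be a reduced word in this basis, with $f_i\in\mathscr S_{j_i}^{\pm1}$. Let $k_i$ be the number of whole blocks of $f_i$ cancelled by $f_{i+1}$, with $k_0=k_q=0$, and let $f_i'$ be the part of $f_i$ that survives in $F$. If $j_i=0$, put $b_i=1$. If $j_i=j\geq1$, put
$$b_i=2n_j+l_j-k_{i-1}-k_i\geq l_j.$$
In the second case $f_i'$, or its inverse, is a product of $b_i$ blocks multiplied on both sides by elements of a finite set that does not depend on $n_j$. So if $n_j$ is large enough,
\begin{equation}\label{eq:piece}
\overline B(a(f'_i),C_0)\subset b_iT_j\,B_j\ \text{ if }f_i\in\mathscr S_j,\qquad\overline B(a(f'_i),C_0)\subset b_iT_j\,\ii B_j\ \text{ if }f_i\in\mathscr S_j^{-1}.
\end{equation}
By (\ref{eq:add}) and the convexity of $\Omega$ we obtain $a(\g)\in(\sum_ib_iT_{j_i})\,\Omega$.

\emph{Convergence.} Let $\vp\geq\psi$. Then $\vp(a(\g))\geq\sum_ib_iT_{j_i}$. As $k_i>0$ only when $j_i=j_{i+1}$, this sum equals $\sum_it_i$, where
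$$t_i=T_0\ \text{ if }j_i=0,\qquad t_i=(2n_j+l_j-2k_{i-1})T_j\ \text{ if }j_i=j\geq1.$$
Given $f_{i-1}$, at most $2e^{2T_j(n_j-k)}$ choices of $f_i\in\mathscr S_j^{\pm1}$ have $k_{i-1}=k$. The sum of $e^{-t_i}$ over all choices of $f_i$ is therefore at most
$$2de^{-T_0}+\sum_{j\geq1}2n_je^{-l_jT_j}\leq\tfrac12.$$
Hence $Z_\G(\vp)\leq\sum_q2^{-q}<\infty$.

\emph{The converse.} Suppose that $Z_\G(\vp)<\infty$. There are $(\#\mathscr B)^{n_jq}$ positive words of length $q$ in $\mathscr S_j$, and by (\ref{eq:piece}) their Cartan projections lie in $q(2n_j+l_j)T_j\,B_j$. By (\ref{eq:choice}), convergence forces $\sup_{B_j}\vp\geq1-1/j$. As $(v_j)$ is dense and $r_j\to0$, we get $\vp\geq1$ on $\Omega$, that is, $\vp\geq\psi$ on $\inter\cone$. For any $v\in\cone$ and $s>0$ we then have
$$\vp(v+sv_0)\geq\psi(v+sv_0)\geq\psi(v).$$
Letting $s\to0$ gives $\vp\geq\psi$.
\end{proof}

\end{document}
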